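# Tilings beyond Pisot beta numeration: the tiling conjecture for shift radix systems fails, but only on a discrete set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minervino and Steiner proved that several tiling properties of Pisot beta numeration are equivalent, and Barge proved that they always hold. The integral beta-tiles in these theorems are the tiles of a shift radix system with a special algebraic parameter. It has been conjectured that every contractive parameter gives a tiling. We prove this, with tile boundaries of box dimension less than the ambient dimension, for all parameters outside a locally finite set of irrational algebraic vectors. Exceptions exist: for every even $d\ge4$ there is a parameter for which every point of $\mathbb R^d$ lies in at least $d-1$ tiles. We also extend the equivalence between the tiling properties of the integral tiles and of the natural extension to all parameters.

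## 1. Introduction

For $r=(r_0,\dots,r_{d-1})\in\mathbb R^d$ put
$$\chi_r(X)=X^d+r_{d-1}X^{d-1}+\dots+r_0,\qquad Mz=(z_1,\dots,z_{d-1},-r\cdot z).$$
Let $\mathcal E_d$ be the open set of those $r$ for which all zeros of $\chi_r$ have modulus less than $1$. Call $r$ *reduced* if $r_0\ne0$. For $\theta\in\mathbb R$ define
$$\tau_\theta:\mathbb Z^d\to\mathbb Z^d,\qquad \tau_\theta(z_0,\dots,z_{d-1})=(z_1,\dots,z_{d-1},-\lfloor r\cdot z+\theta\rfloor).$$
Fix $\alpha\in[0,1)$ and write $\tau=\tau_\alpha$. The classical *shift radix system* (SRS) has $\alpha=0$, and the symmetric one has $\alpha=1/2$. For reduced $r\in\mathcal E_d$, the *SRS tiles* are the Hausdorff limits
$$\mathcal T(z)=\lim_{n\to\infty}M^n\tau^{-n}(z)\qquad(z\in\mathbb Z^d).$$
Their family $\mathcal C_{r,\alpha}$ is a *multiple tiling of degree $m$* if almost every point of $\mathbb R^d$ lies in exactly $m$ tiles. It is a *tiling* if $m=1$. A point is *exclusive* if it lies in exactly one tile.

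Call $r$ a *Pisot parameter* if $(X-\beta)\chi_r(X)$ is the minimal polynomial of a Pisot number $\beta$. In that case $\mathcal C_{r,0}$ is a linear image of the collection $\mathcal C_{\rm int}$ of integral beta-tiles [2].

### Previous results

The *SRS tiling conjecture* asserts that $\mathcal C_{r,0}$ is a tiling for every reduced $r\in\mathcal E_d$; see [9, §1]. It is also conjectured that the tile boundaries have measure zero [2, Conjecture 7.1]. The best results known to me are the following.

* **Pisot parameters.** Minervino and Steiner [7, Theorems 3 and 4] proved that $\mathcal C_{\rm int}$ is a multiple tiling with boundaries of measure zero. Its degree equals that of the collections given by the Rauzy fractals and by the natural extension. The degree is $1$ if and only if there is an exclusive point, and if and only if $\beta$ has the weak finiteness property (W). Barge [1] then proved (W) for all Pisot numbers.
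* **Rational parameters.** Steiner and Thuswaldner [9] proved both conjectures for $r\in\mathbb Q^d$ with $\chi_r$ irreducible.
* **Other parameters.** Berthé, Siegel, Steiner, Surer and Thuswaldner [2] settled $d=1$. For rational $r$, and for $r$ with algebraically independent coordinates, they obtained *weak* multiple tilings. This is a topological notion that gives no control of the measure of boundaries. They obtained degree one under the finiteness property.
* **Symmetric systems.** For $\alpha=1/2$, degrees larger than one occur [4, 5, 8].

For $d\ge2$, these theorems give tilings in the sense of measure for countably many parameters.

### New results

Call a subset of $\mathbb R^d$ *thin* if each of its bounded subsets has upper box dimension less than $d$. Thin sets have measure zero.

**Theorem A.** *For every $d\ge1$ there is a set $\mathcal N_d\subset\mathcal E_d$ with the following properties.*

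1. *Every compact subset of $\mathcal E_d$ contains only finitely many points of $\mathcal N_d$.*
2. *The coordinates of each point of $\mathcal N_d$ are algebraic and not all rational.*
3. *For every reduced $r\in\mathcal E_d\setminus\mathcal N_d$ and every $\alpha\in[0,1)$, the family $\mathcal C_{r,\alpha}$ is a tiling, and the union of the tile boundaries is thin.*

In particular, both conjectures hold for every rational parameter and for every parameter with at least one transcendental coordinate. The exceptional set cannot be removed, even for $\alpha=0$.

**Theorem B.** *Let $d\ge4$ be even, and let $\beta$ be the Pisot root of*
$$Q(X)=X^{d+1}-X^{d-1}-X^{d-2}-\dots-X-1.$$
*Define $r$ by $(X+\beta)\chi_r(X)=-Q(-X)$. Then $r\in\mathcal E_d$ is reduced, every point of $\mathbb R^d$ lies in at least $d-1$ tiles of $\mathcal C_{r,0}$, and some $d-1$ tiles have a common interior point. Hence the SRS tiling conjecture is false.*

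The third theorem holds for all parameters. For a real sequence $y=(y_n)_{n\in\mathbb Z}$ put
$$(Py)_n=y_n+r_{d-1}y_{n-1}+\dots+r_0y_{n-d}.$$
Let $G$ be the closure in $(\mathbb R/\mathbb Z)^{\mathbb Z}$ of $\{x\bmod1: Px=0\}$. It is a shift-invariant compact group. Let
$$Y=\{y\in\ell^\infty(\mathbb Z,\mathbb R):\ y\bmod1\in G,\ \ 0\le (Py)_n+\alpha<1\text{ for all }n\}.$$

**Theorem C.** *For every reduced $r\in\mathcal E_d$ and every $\alpha\in[0,1)$ there is an integer $m=m(r,\alpha)\ge1$ with the following properties.*

* **(a)** *The set of points lying in more than $m$ tiles is thin.*
* **(b)** *The set of points lying in fewer than $m$ tiles has asymptotic density zero in $\mathbb R^d$.*
* **(c)** *Haar-almost every $g\in G$ has exactly $m$ lifts in $Y$.*
* **(d)** *Suppose that $\alpha\notin\mathbb Z+r\cdot\mathbb Z^d$, or that some algebraic zero of $\chi_r$ has a positive real conjugate which is not a zero of $\chi_r$. Then every point lies in at least $m$ tiles, $\mathcal C_{r,\alpha}$ is a multiple tiling of degree $m$ with thin boundaries, and it is a tiling if and only if it has an exclusive point.*

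*Consequently, for every such $(r,\alpha)$ the following are equivalent:*

1. *$\mathcal C_{r,\alpha}$ is a tiling;*
2. *the exclusive points have positive upper density;*
3. *the non-exclusive points form a thin set;*
4. *almost every $g\in G$ has exactly one lift in $Y$.*

For a Pisot parameter and $\alpha=0$, the map $y\mapsto Py$ identifies $Y$ with the space of two-sided orbits of $x\mapsto\beta x\bmod1$. This is the natural extension, and $G$ is the associated torus or solenoid. The hypothesis of (d) holds in this case. So Theorem C extends the part of [7, Theorem 4] on integral tiles and the natural extension, and it improves "measure zero" to "thin".

The main tool is a synchronisation theorem (Theorem 2). It says that any finite subset of $\mathbb Z^d$ can be collapsed to a point if $\theta$ may be chosen freely at each step. Outside a locally finite set of parameters, the required choices are realised by $\tau$ itself on a translate of the finite set. A porosity argument then gives the tiling.

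## 2. Notation

Let $r\in\mathcal E_d$ and $e=(0,\dots,0,1)$. Choose $\lambda\in(0,1)$ and a norm with $\|Mx\|\le\lambda\|x\|$ and $\|x\|\le\|x\|_\infty$. Write $B(x,\rho)$ for its closed balls, and put
$$R=\frac1{1-\lambda},\qquad F=\mathbb Z^d\cap B(0,R+1).$$
For a sequence $y$ write $y[n]=(y_{n-d+1},\dots,y_n)$. Then
$$y[n]=M\,y[n-1]+(Py)_n\,e. \tag{1}$$
The absolute values of the coefficients of $\chi_r$ sum to at most $2^d$.

A *word* is a finite real sequence $\Theta=(\theta_1,\dots,\theta_n)$. It acts by $\tau_\Theta=\tau_{\theta_n}\circ\dots\circ\tau_{\theta_1}$. An *extension* of a word is obtained by appending further entries. We write $\Theta+Py$ for the word $(\theta_j+(Py)_j)_{1\le j\le n}$. For every integer sequence $k$, induction on $n$ gives the translation rule
$$\tau_\Theta(z+k[0])=\tau_{\Theta+Pk}(z)+k[n]. \tag{2}$$

A word $\Theta$ is *regular* on a finite set $Z$ if no floor is evaluated at an integer in the computation of $\tau_\Theta(z)$, $z\in Z$. In that case, both regularity and the map $\tau_\Theta|_Z$ persist under small changes of $(r,\Theta)$. Any word can be made regular on $Z$, without changing its action on $Z$, by increasing all its entries by sufficiently small positive amounts. The arguments of the floors on the two sides of (2) differ by integers, so (2) preserves regularity.

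We also use a standard consequence of compactness.

**(R)** For a homomorphism from $\mathbb Z^d$ to a torus, the preimage of an open set is empty or relatively dense.

## 3. A lemma on digits

**Lemma 1.** *Let $A\in\mathbb Z[D]$ have coprime coefficients and no zero in the closed unit disc, and let $a=A(0)>0$. Put $\Omega=\{0\}\cup(\mathbb Z\setminus a\mathbb Z)$. Then for every $w\in\mathbb Z[D]$, the class $w+A\mathbb Z[D]$ contains a polynomial with all coefficients in $\Omega$.*

*Proof.* Write $f_n$ for the coefficient of $D^n$ in $f$. The case $A=1$ is trivial, so let $\delta=\deg A\ge1$. Then $0<|A_\delta|<a$.

If $A(D)=\tilde A(D^q)$, we may write $w=\sum_{j<q}D^jw^{(j)}(D^q)$ and treat each $w^{(j)}$ modulo $\tilde A$. So we assume that $A$ is not a polynomial in $D^q$ for any $q>1$.

An *expansion* is a power series $c\in w+A\mathbb Z[[D]]$ with all coefficients in $\Omega$. Expansions can be built digit by digit. Once $c_0,\dots,c_{n-1}$ are chosen, $c_n$ may be any element of $\Omega$ in a prescribed class modulo $a$, and every class meets $\Omega$.

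If an expansion $c$ is a polynomial, then the integer series $(c-w)/A$ has radius of convergence greater than $1$. It is therefore a polynomial, and we are done. So assume that every expansion has infinite support.

*Step 1: an auxiliary series.* There is a unique $u\in1+D\mathbb Z[[D]]$ such that $b=Au$ satisfies $0\le b_n<a$ for all $n\ge1$. Note that $b_0=a$. We claim that the positive elements of the support of $b$ have greatest common divisor $1$.

There are such elements, since otherwise $u=a/A$ would be a polynomial, as above. Let $q$ be their greatest common divisor. The coefficients of $u=b/A$ are bounded, and each is determined by the preceding $\delta$. Hence they are eventually periodic. So for some $k\ge1$, the series $U=(1-D^{qk})u$ is an integer polynomial with $U(0)=1$, and $AU\in\mathbb Z[D^q]$.

The reciprocal of a zero of $U$ is an algebraic integer. The reciprocal of a zero of $A$ is not, because it is nonzero and all its conjugates have modulus less than $1$. Thus the zeros of $A$, with multiplicities, are exactly the zeros of $AU$ whose reciprocals are not algebraic integers. This multiset is invariant under multiplication by $q$-th roots of unity. Hence $A\in\mathbb Z[D^q]$, and $q=1$.

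*Step 2: an expansion with spanning support.* Choose an expansion $c$ for which the subspace
$$V=\operatorname{span}_{\mathbb Q}\{D^i:c_i\ne0\}\subseteq\mathbb Q[D]/(A)$$
has maximal dimension. Choose $n_0$ such that the $D^i$ with $i\in S:=\{i<n_0:c_i\ne0\}$ already span $V$. We claim that $V=\mathbb Q[D]/(A)$.

Let $J$ be the set of $i\ge n_0$ such that $c'_i\ne0$ for some expansion $c'$ beginning with $c_0,\dots,c_{n_0-1}$. Then $J\neq\emptyset$. By maximality, $D^i\in V$ for all $i\in J$.

Take $i\in J$ and a corresponding $c'$. Keep $c'_0,\dots,c'_i$ and choose the later digits anew, taking $c'_{i+j}=-b_j$ whenever the prescribed class permits. Then $c''=c'+D^ib$ is also an expansion. Indeed, $c''_i=c'_i+a\notin a\mathbb Z$, and each later coefficient is zero or not divisible by $a$.

If $j\ge1$ and $b_j\ne0$, then one of $c'_{i+j}$ and $c''_{i+j}$ is nonzero, so $i+j\in J$. By Step 1, $J$ contains all large integers. Since $D$ is invertible in $\mathbb Q[D]/(A)$, the claim follows.

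*Step 3: an integral version.* Consider the decreasing sequence of groups
$$H_k=\sum_{i\in S}\mathbb ZD^i+A\mathbb Z[D]+D^k\mathbb Z[D].$$
The finite group $\mathbb Z[D]/(A,D^k)$ is generated by $1,D,\dots,D^{\delta-1}$. It suffices to check this modulo each prime, and there $A$ is a nonzero polynomial of degree at most $\delta$.

By Step 2 there is an integer $K\ge1$, independent of $k$, with $KD^i\in H_k$ for all $i<\delta$. Hence $H_k$ has index at most $K^\delta$ in $\mathbb Z[D]$, and the sequence stabilises. So there is $N\ge n_0$ with
$$D^N\mathbb Z[D]\subseteq H_k\quad\text{for all }k. \tag{3}$$

*Step 4: termination.* Truncating $(c-w)/A$ gives a polynomial $f\in w+A\mathbb Z[D]$ with $f_n=c_n$ for $n<N$. Choose $k>\deg f$ with $k\ge N+\delta$.

For $j=k-1,k-2,\dots,k-\delta$ in turn, add $D^jA$ to $f$ if the current coefficient $f_{j+\delta}$ is divisible by $a$. Since $a\nmid A_\delta$, the resulting polynomial satisfies
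$$\deg f<k+\delta,\qquad a\nmid f_n\ \ (k\le n<k+\delta),\qquad f_n=c_n\ \ (n<N).$$
Let $g=\sum(f_n/a)D^n$, where the sum is over $N\le n<k$ with $a\mid f_n$. By (3), there is $v\in\mathbb Z[D]$ with $(Av)_n=g_n$ for all $n\in[0,k)\setminus S$. We may take $\deg v<k$.

The polynomial $f-aAv$ has degree less than $k+\delta$ and is congruent to $f$ modulo $a$. Let $n<k+\delta$. If $a\nmid f_n$, its $n$-th coefficient lies in $\Omega$. If $a\mid f_n$, then $n<k$, $n\notin S$, and $f_n=ag_n$; for $n<N$ both sides are zero. So its $n$-th coefficient vanishes. Thus $f-aAv$ is the required polynomial. ∎

## 4. Synchronisation

**Theorem 2.** *Let $r\in\mathcal E_d$, not necessarily reduced. For every finite set $Z\subset\mathbb Z^d$ there is a word $\Theta$ such that $\tau_\Theta$ is constant on $Z$.*

The proof adapts the maximal cliques and the stability relation used for the road colouring problem by Culik, Karhumäki and Kari [3] and by Trahtman [10]. A related counting argument occurs in [1]. Step 2 was suggested by Keller's classical observation that any two cubes of a unit cube tiling differ by a nonzero integer in some coordinate.

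*Proof.* It suffices to show that any two points can be merged by a word, since we can then merge pairs successively.

*Step 1: reduction to rational $r$.* Let $u=z-z'$. As $\theta$ varies, $\tau_\theta z-\tau_\theta z'$ takes exactly the values
$$u'=(u_1,\dots,u_{d-1},j),\qquad j\in\mathbb Z,\quad |r\cdot u+j|<1.$$
Call $u\to u'$ a *move*. We must show that every $u\in\mathbb Z^d$ can be moved to $0$.

Since $\|u'\|\le\lambda\|u\|+1$, every infinite sequence of moves enters $F$, and no move leaves $F$. The equations $r'\cdot u=r\cdot u$, for those $u\in F$ with $r\cdot u\in\mathbb Z$, define a rational affine subspace containing $r$. A rational point $r'\in\mathcal E_d$ of this subspace close enough to $r$ has the same moves on $F$. So we may assume that $r\in\mathbb Q^d$.

*Step 2: maximal cliques.* A *clique* is a finite subset of $\mathbb Z^d$ on which every $\tau_\Theta$ is injective. Words map cliques to cliques. After a long word all differences lie in $F$, so cliques have at most $\#F$ elements. Let $h$ be their maximal size, and suppose for a contradiction that $h\ge2$. Put
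$$\Delta=\{z-z':\ z\ne z'\text{ lie in a common clique of size }h\}.$$
Then $\Delta\ne\emptyset$ and $0\notin\Delta$, and $\Delta$ is closed under moves. We claim more:
$$u\in\Delta,\ \ r\cdot u\notin\mathbb Z\quad\Longrightarrow\quad(u_1,\dots,u_{d-1},j)\in\Delta\ \text{ for every }j\in\mathbb Z. \tag{4}$$

For finite sets, write $Z\approx Z'$ if every word has an extension $\Theta$ with $\tau_\Theta Z=\tau_\Theta Z'$. This is an equivalence relation, and it is preserved by taking the union with a fixed finite set. It is also translation invariant. This follows from (2), because for a fixed integer sequence $k$ the map $\Theta\mapsto\Theta+Pk$ is a bijection of words that respects extension.

Let $C$ be a clique of size $h$, and let $z,z'\in C$ with $r\cdot(z-z')\notin\mathbb Z$. Put
$$C_1=\{x\in C:r\cdot(x-z)\in\mathbb Z\},\qquad C_0=C\setminus C_1,\qquad\theta=-r\cdot z,\qquad Z_i=\tau_\theta C_i.$$
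For small $\eta>0$, the map $\tau_{\theta-\eta}$ equals $\tau_\theta$ on $C_0$ and $\tau_\theta+e$ on $C_1$. So the disjoint unions $Z_0\sqcup Z_1$ and $Z_0\sqcup(Z_1+e)$ are both cliques of size $h$.

Given any word, choose an extension $\Theta$ for which the image of $Z_0\cup Z_1\cup(Z_1+e)$ is as small as possible. That image is a clique, so it has at most $h$ elements. It therefore equals the image of each of the two cliques above. Removing $\tau_\Theta Z_0$ gives $\tau_\Theta Z_1=\tau_\Theta(Z_1+e)$. Thus $Z_1\approx Z_1+e$.

By translation invariance and transitivity, $Z_1\approx Z_1+je$ for all $j\in\mathbb Z$. Hence
$$Z_0\cup(Z_1+je)\approx Z_0\sqcup Z_1.$$
So every word has an extension mapping the left side onto $h=\#Z_0+\#Z_1$ points. The left side is therefore a disjoint union and a clique of size $h$. It contains the distinct points $\tau_\theta z+je$ and $\tau_\theta z'$. This proves (4).

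*Step 3: a path to zero.* Let $a$ be the least common denominator of the $r_i$. The polynomial
$$A=a(1+r_{d-1}D+\dots+r_0D^d)$$
satisfies the hypotheses of Lemma 1.

Take $u\in\Delta$. Consider integer sequences $k$ with $k[0]=u$ and $k_n=0$ for large $n$. As $k_1,k_2,\dots$ vary, the polynomials $\sum_{n\ge1}a(Pk)_nD^{n-1}$ run through a full class $w+A\mathbb Z[D]$. By Lemma 1, we can choose $k$ so that each $(Pk)_n$ with $n\ge1$ is zero or not an integer.

If $(Pk)_n=0$, then $k[n-1]\to k[n]$ is a move. Otherwise $r\cdot k[n-1]\notin\mathbb Z$, and (4) applies. By induction $k[n]\in\Delta$ for all $n\ge0$. This contradicts $0\notin\Delta$. Hence $h=1$. ∎

## 5. Proof of Theorem C

Let $r\in\mathcal E_d$ be reduced.

### 5.1 Basic facts

The following facts are in [2] for $\alpha=0$, and we recall the short arguments. From $\|\tau z-Mz\|\le1$ we get
$$\|\tau^nz-M^nz\|\le R. \tag{5}$$
Since $0<|r_0|<1$, the map $\tau$ is onto and has finite fibres. The sets $M^n\tau^{-n}(z)$ and $M^{n+1}\tau^{-n-1}(z)$ have Hausdorff distance at most $\lambda^n$. So $\mathcal T(z)$ is a nonempty compact subset of $B(z,R)$, and
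$$\mathcal T(z)=\bigcup_{\tau z'=z}M\mathcal T(z').$$
With $I(t)=\{z:t\in\mathcal T(z)\}$, this reads
$$I(Mt)=\tau I(t). \tag{6}$$

**Lemma 3.** *If $J\subseteq\mathbb Z^d$ is relatively dense and $\tau^kJ\subseteq J$ for some $k\ge1$, then the tiles $\mathcal T(z)$, $z\in J$, cover $\mathbb R^d$.*

*Proof.* Their union is closed and relatively dense, and the invertible contraction $M^k$ maps it into itself. Hence it is dense, and so it is $\mathbb R^d$. ∎

In particular, $I(t)$ is never empty. The tiles are closed and locally finite, so $I(t')\subseteq I(t)$ for $t'$ near $t$. This gives the following statement.

**(∂)** If every point lies in at least $m$ tiles, then every boundary point of a tile lies in more than $m$ tiles.

**Lemma 4.** *Let $E\subseteq\mathbb R^d$ satisfy $M^{-1}E\subseteq E$. Suppose that $E$ is disjoint from a relatively dense family of translates of some ball. Then $E$ is thin.*

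*Proof.* Divide $\mathbb R^d$ into closed grid cubes of side $\varepsilon$, and group them into cubical blocks of $L^d$ cubes. For suitable $\varepsilon$ and $L$, every block contains a cube disjoint from $E$.

Let $K$ be a grid cube. The blocks meeting $M^{-j}K$ are mapped by $M^j$ into an $O(\lambda^j)$-neighbourhood of $K$. Comparing volumes, their number is at most $(1+o(1))L^{-d}|\det M|^{-j}$ as $j\to\infty$, uniformly in $K$. So we can fix $j$ and $\sigma\in(0,1)$ such that, for every $K$, the set $E\cap M^{-j}K$ is covered by at most $\sigma|\det M|^{-j}$ grid cubes.

Since $M^{-j}E\subseteq E$, induction shows that $M^{-jk}(E\cap K)$ is covered by at most $\sigma^k|\det M|^{-jk}$ grid cubes. Enlarge each by a factor $3$ about its centre, and apply $M^{jk}$. With $\Lambda=\|M^{-j}\|_\infty>1$, we find that the $\varepsilon\Lambda^{-k}$-neighbourhood of $E\cap K$ in the maximum norm has volume at most $(3\varepsilon)^d\sigma^k$. Hence $E\cap K$ has upper box dimension at most $d-\log(1/\sigma)/\log\Lambda$. ∎

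### 5.2 The group $G$

For $t\in\mathbb R^d$ let $x^t$ be the sequence with $x^t[n]=M^nt$. These are exactly the solutions of $Px=0$. The minimal polynomial of $M$ is $\chi_r$. Therefore, for a Laurent polynomial $\sum b_jX^j$,
$$\sum_jb_jx^t_j=0\ \text{ for all }t\quad\Longleftrightarrow\quad\chi_r\ \Big|\ \sum_jb_jX^j. \tag{7}$$
So the annihilator of $G$ consists of the integer Laurent polynomials that are divisible by $\chi_r$ over $\mathbb R$.

A nontrivial character of $G$ pulls back to $t\mapsto\exp(2\pi i\,\xi\cdot t)$ with $\xi\ne0$. The shift replaces $\xi$ by $M^{\mathsf T}\xi$, so no nontrivial character is periodic. By the standard criterion for automorphisms of compact abelian groups, the shift on $G$ is ergodic.

### 5.3 The number $m$

If $r\in\mathbb Q^d$ has least common denominator $a$, replace $\alpha$ by $(\lfloor a\alpha\rfloor+\frac12)/a$. This changes neither $\tau$ nor $Y$, since $Py$ takes values in $\frac1a\mathbb Z$ whenever $y\bmod1\in G$. So for rational $r$ we may assume that $\alpha\notin\mathbb Z+r\cdot\mathbb Z^d=\frac1a\mathbb Z$.

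Let $\bar\alpha_n$ be the constant word $(\alpha,\dots,\alpha)$ of length $n$. Define
$$m=\min\{\#\tau^n(v+F):\ v\in\mathbb Z^d,\ n\ge0,\ \bar\alpha_n\text{ is regular on }v+F\}. \tag{8}$$

**Lemma 5.** *Let $y$ be a real sequence with $y\bmod1\in G$. If $\Theta=\bar\alpha_n+Py$ is regular on $v+F$, then $\#\tau_\Theta(v+F)\ge m$.*

*Proof.* On the indices $-d<j\le n$, the sequence $y$ can be approximated by sequences $x^t+k$ with $k$ integral. For a good approximation, $\bar\alpha_n+Pk$ is regular on $v+F$ and acts there as $\Theta$ does. By (2), $\bar\alpha_n$ is regular on $v+k[0]+F$, and $\tau^n(v+k[0]+F)$ is a translate of $\tau_\Theta(v+F)$. ∎

Fix a pair $(v_*,n_*)$ attaining the minimum in (8). Fix $\eta\in(0,\frac12)$ such that every word within $2^d\eta$ of $\bar\alpha_{n_*}$, entry by entry, acts on $v_*+F$ as $\tau^{n_*}$ does.

### 5.4 Proof of (a)

Let $W$ be the set of $w\in\mathbb Z^d$ such that each of $x^w_1,\dots,x^w_{n_*}$ has distance less than $\eta$ from $\mathbb Z$. It contains $0$, so it is relatively dense by (R).

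For $w\in W$, let $k$ be a sequence of nearest integers to $x^w$. Then $k[0]=w$, and $|(Pk)_j|\le2^d\eta$ for $1\le j\le n_*$. By (2), the set $\tau^{n_*}(v_*+w+F)$ has $m$ elements.

If $s\in B(v_*+w,1)$, then $I(s)\subseteq v_*+w+F$. So $\#I(M^{n_*}s)\le m$ by (6). Thus the set $E=\{t:\#I(t)>m\}$ is disjoint from $M^{n_*}B(v_*+w,1)$ for all $w\in W$. Also $M^{-1}E\subseteq E$ by (6). Lemma 4 shows that $E$ is thin.

### 5.5 Proof of (d) and (b)

Given $t$, choose $v_n\in\mathbb Z^d$ with $\|v_n-M^{-n}t\|\le1$. By (5),
$$\|\tau^jz-M^{j-n}t\|\le2R+2\qquad(z\in v_n+F,\ j\ge0). \tag{9}$$
We claim that
$$\#\tau^n(v_n+F)\ge m\ \text{ for all }n\quad\Longrightarrow\quad\#I(t)\ge m. \tag{10}$$
By (9), the sets $\tau^n(v_n+F)$ lie in a fixed finite set. So there are $m$ points, each of which belongs to infinitely many of them. If $x=\tau^nz$ with $z\in v_n+F$, then $\mathcal T(x)$ contains $M^n\mathcal T(z)$, which lies within $(2R+2)\lambda^n$ of $t$. Since tiles are closed, (10) follows.

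*Proof of (d).* We show that $\#\tau^n(v+F)\ge m$ for all $v$ and $n$. If $\alpha\notin\mathbb Z+r\cdot\mathbb Z^d$, then $\bar\alpha_n$ is always regular, and this is (8).

Otherwise, let $\beta>0$ be the conjugate in the hypothesis, and put $y_j=s\beta^j$ with $s\in\mathbb R$. Every integer Laurent polynomial divisible by $\chi_r$ vanishes at $\beta$. By duality, $y\bmod1\in G$. Moreover, $(Py)_j=s\chi_r(\beta)\beta^{j-d}$. For small $s$ with $s\chi_r(\beta)>0$, the word $\bar\alpha_n+Py$ is regular on $v+F$ and acts there as $\tau^n$. Lemma 5 gives the inequality.

By (10), every point lies in at least $m$ tiles. The remaining statements of (d) follow from (a) and (∂).

*Proof of (b).* For rational $r$ this follows from (d) and our normalisation of $\alpha$. Otherwise the group $\{z\in\mathbb Z^d:r\cdot z\in\mathbb Z\}$ has rank less than $d$. So $\{z\in\mathbb Z^d:r\cdot z+\alpha\in\mathbb Z\}$ is contained in an affine hyperplane $\Pi$.

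Suppose that $\#I(t)<m$. By (8) and (10), $\bar\alpha_n$ is not regular on $v_n+F$ for some $n$. Then $\tau^jz\in\Pi$ for some $z\in v_n+F$ and $j<n$. By (9), $t$ lies within $(2R+2)\lambda^i$ of $M^i\Pi$, where $i=n-j\ge1$.

So all such $t$ lie in a sequence of slabs with summable widths. Their union meets a ball of radius $\rho$ in volume $O(\rho^{d-1})$. This proves (b).

### 5.6 Proof of (c)

*Upper bound.* Let $U$ be the set of $g\in G$ having a real lift $\tilde y$ with $|\tilde y_j+x^{v_*}_j|<\eta$ for $-d<j\le n_*$. It is open and nonempty.

Let $g\in U$, let $y\in Y$ be a lift of $g$, and put $k=y-\tilde y$. Since $y$ is bounded and $|(Py)_j|\le1$, equation (1) gives $\|y[0]\|\le R$. Hence $k[0]\in v_*+F$. The inequalities defining $Y$ give
$$k[n_*]=\tau_{\bar\alpha_{n_*}+P\tilde y}(k[0])\in\tau^{n_*}(v_*+F).$$
So $y[n_*]$ has at most $m$ possible values. Together with $g$, it determines all later terms of $y$.

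By ergodicity, almost every $g$ has infinitely many backward shifts in $U$. For such a $g$, the lifts in $Y$ have at most $m$ different restrictions to each half-line $[j,\infty)$. Hence there are at most $m$ lifts.

*Lower bound.* Let $\hat g\in[0,1)^{\mathbb Z}$ be the standard lift of $g$, and put $\theta_j=\alpha+(P\hat g)_j$. For almost every $g$, no $\theta_j$ lies in $\mathbb Z+r\cdot\mathbb Z^d$. For rational $r$ this follows from the normalisation of $\alpha$. For other $r$, no nonzero integer polynomial of degree at most $d$ is divisible by $\chi_r$. So any $d+1$ consecutive coordinates of $g$ are jointly uniformly distributed, and the distribution of $\theta_j$ has no atoms.

Fix such a $g$. For $n\ge1$ and $z\in F$, set $k[-n]=z$ and $k[j]=\tau_{\theta_j}k[j-1]$ for $j>-n$. The sequence $y=\hat g+k$ satisfies the inequalities defining $Y$ for $j>-n$. By (1), it also satisfies $\|y[j]\|\le2R+2$ for $j\ge-n$.

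By Lemma 5, applied to a shift of $\hat g$, these sequences have at least $m$ different values of $y[0]$. Each coordinate has only finitely many possible values, independently of $n$. A diagonal argument as $n\to\infty$ therefore gives $m$ distinct lifts of $g$ in $Y$. This proves (c).

Finally, (a), (b), (c) and Lemma 3 show that each of the four conditions at the end of Theorem C is equivalent to $m=1$. ∎

By (c), the number $m$ does not depend on the norm or on the constant $\lambda$ used to define it.

## 6. Proof of Theorem A

Let $\mathcal N_d$ be the set of reduced $r\in\mathcal E_d$ such that $m(r,\alpha)>1$ for some $\alpha\in[0,1)$. Property 3 follows from Theorem C(a), Lemma 3 and (∂).

**Rational parameters.** Let $r$ be reduced and rational, with least common denominator $a$. Normalise $\alpha$ as in §5.3. By Theorem 2, some word $\Theta$ of length $n$ maps $F$ to a point.

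The homomorphism
$$\mathbb Z^{n+d}\to\mathbb Z^n,\qquad k\mapsto\big(a(Pk)_j\big)_{1\le j\le n},$$
is onto modulo every prime. Indeed, the rows of its matrix are successive shifts of the coefficient vector of $a\chi_r$, which is nonzero modulo that prime. Hence the homomorphism is onto.

The map $\tau_\theta$ depends only on $\lfloor a\theta\rfloor$. So there is an integer sequence $k$ with $\tau_{\bar\alpha_n+Pk}=\tau_\Theta$. By (2), $\tau^n(k[0]+F)$ is a single point. Regularity is automatic, so $m(r,\alpha)=1$. Thus $\mathcal N_d$ contains no rational vector.

**A neighbourhood of an arbitrary parameter.** Let $r^*\in\mathcal E_d$, reduced or not. Choose the norm and $\lambda$ so that they serve for all $r$ near $r^*$. The set $F$ is then the same for all these $r$.

By Theorem 2, for the parameter $r^*$ some word $\Theta$ of length $n$ maps $F$ to a point. We may take it regular on $F$. So there are $\eta>0$ and a neighbourhood $O\subset\mathcal E_d$ of $r^*$ with the following property: for $r\in O$, every word within $2^d\eta$ of $\Theta$ is regular on $F$ and maps $F$ to a point.

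Choose a real trigonometric polynomial $f$ on $(\mathbb R/\mathbb Z)^{n+d}$ that has positive mean and is negative outside the $\eta$-neighbourhood of $0$ in the maximum metric. To obtain one, uniformly approximate a bump function minus a small constant. The nonzero frequencies of $f$ are the coefficient vectors of finitely many nonzero integer polynomials $B_1,\dots,B_s$.

**Claim.** *If $r\in O$ is reduced and $\chi_r$ divides none of the $B_i$, then $r\notin\mathcal N_d$.*

Given $\alpha$, solve $\bar\alpha_n+Py=\Theta$ recursively for a real sequence $y$. Consider the function
$$t\mapsto f\big((y_j-x^t_j)_{-d<j\le n}\big)$$
on $\mathbb R^d$. By (7), every nonzero frequency of $f$ contributes a multiple of a nonconstant character of $t$. So this function has the same mean value as $f$, and it is positive somewhere.

Hence there are $t$ and an integer sequence $k$ with $|y_j-x^t_j-k_j|<\eta$ for $-d<j\le n$. The word $\bar\alpha_n+Pk$ is then within $2^d\eta$ of $\Theta$. By (2), $\bar\alpha_n$ is regular on $k[0]+F$ and maps it to a point. So $m(r,\alpha)=1$, which proves the claim.

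The polynomials $B_i$ have only finitely many monic divisors, and all of these have algebraic coefficients. So $\mathcal N_d\cap O$ is a finite set of algebraic vectors. Since $r^*$ was arbitrary, properties 1 and 2 follow. ∎

## 7. Proof of Theorem B

The proof combines two known phenomena. The map $x\mapsto-\beta x\bmod1$ has an invariant set with a gap when $\beta$ is less than the golden ratio $\varphi$; see Liao and Steiner [6]. Congruences modulo $\beta-1$ separate the layers of the multiple tilings arising from symmetric beta-expansions; see Hejda [4], and also [5, 8].

**The number $\beta$.** We have
$$f(X):=(X-1)Q(X)=X^d(X^2-X-1)+1.$$
On the unit circle, $|X^2-X-1|^2=1+4(\operatorname{Im}X)^2\ge1$. By Rouché's theorem, $X^d(X^2-X-1)+c$ has $d+1$ zeros in the open unit disc for $0<c<1$. Letting $c\to1$, we see that $f$ has at least $d+1$ zeros in the closed disc.

The only possible zeros of $f$ on the circle are $\pm1$. Now $f(-1)=2$ and $Q(1)=1-d\ne0$, so $Q$ has at least $d$ zeros in the open disc. Since $Q(1)<0<Q(\varphi)$, its remaining zero $\beta$ lies in $(1,\varphi)$. As $Q(0)=-1$, the polynomial $Q$ is irreducible, and $\beta$ is a Pisot number.

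It follows that $r\in\mathcal E_d$, that all $r_i$ lie in $\mathbb Z[\beta]$, and that $r_0=1/\beta$ is irrational. Put $q=d-1$. Since $Q(1)=-q$, there is a ring homomorphism
$$\psi:\mathbb Z[\beta]\to\mathbb Z/q\mathbb Z,\qquad\psi(\beta)=1.$$

**An invariant.** Let $\alpha=0$ and $\kappa(z)=\{r\cdot z\}\in\mathbb Z[\beta]\cap[0,1)$. Along an orbit $k[j]=\tau^jz$ we have $(Pk)_j=\kappa(k[j-1])$. Since $(X+\beta)\chi_r$ has integer coefficients, $(Pk)_2+\beta(Pk)_1$ is an integer. Hence
$$\kappa\circ\tau=T\circ\kappa,\qquad\text{where }T(x)=\{-\beta x\}.$$
From $1<\beta<\varphi$ we get
$$(\beta-1)^2<2-\beta<1/\beta,\qquad 1-\beta(\beta-1)^2>2-\beta.$$
So the intervals $L_0=[0,(\beta-1)^2]$ and $L_1=[2-\beta,1)$ are disjoint. For $x\in\mathbb Z[\beta]\cap L_i$ define $\omega(x)=\psi(x)-i$. There are four cases:

| range of $x$ | $x$ lies in | $Tx$ | $Tx$ lies in | $\omega(Tx)$ |
|---|---|---|---|---|
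| $\{0\}$ | $L_0$ | $0$ | $L_0$ | $0$ |
| $(0,(\beta-1)^2]$ | $L_0$ | $1-\beta x$ | $L_1$ | $-\psi(x)$ |
| $[2-\beta,1/\beta]$ | $L_1$ | $1-\beta x$ | $L_0$ | $1-\psi(x)$ |
| $(1/\beta,1)$ | $L_1$ | $2-\beta x$ | $L_1$ | $1-\psi(x)$ |

In each case $\omega(Tx)=-\omega(x)$. So the pairwise disjoint sets
$$J_c=\{z\in\mathbb Z^d:\ \kappa(z)\in L_0\cup L_1,\ \ \omega(\kappa(z))=c\bmod q\}\qquad(0\le c<q)$$
satisfy $\tau^2J_c\subseteq J_c$.

**Each $J_c$ gives a covering.** Consider those $w\in\mathbb Z^d$ for which there is an integer $j$ with
$$x:=q(r\cdot w+j)+c+1\in(2-\beta,1).$$
Since $r\cdot\mathbb Z^d$ is dense modulo $1$, these $w$ form a relatively dense set by (R). For each of them, $\kappa(qw)=x\in L_1$ and $\omega(x)=c\bmod q$. So $qw\in J_c$, and $J_c$ is relatively dense.

By Lemma 3, each of the $q=d-1$ disjoint subfamilies $(\mathcal T(z))_{z\in J_c}$ covers $\mathbb R^d$. Applying Baire's theorem to these coverings in turn gives a ball contained in one tile from each. ∎

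For $d=4$ we have $\beta^5=\beta^3+\beta^2+\beta+1$, so $\beta\approx1.5342$, and the parameter is
$$r=(1/\beta,\ 1+\beta-\beta^3,\ \beta^2-1,\ -\beta).$$

## 8. What remains open

We do not determine $\mathcal N_d$ exactly. In particular, we do not know whether the classical case $\alpha=0$ has exceptions for $d=2$ or $d=3$. That it has none at Pisot parameters is Barge's theorem, which is neither used nor reproved here. The boundary conjecture remains open only at those points of the locally finite set $\mathcal N_d$ to which Theorem C(d) does not apply.
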